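# A short proof of the multilevel sampling theorem of compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Adcock, Hansen, Poon and Roman on multilevel random sampling. It covers finite and infinite dimensions, noise, approximately sparse signals, and sampling without replacement. The usual construction of a dual certificate is replaced by a linear recursion for a moment of a dual norm. The tools are the inequalities of Jensen, Minkowski and Markov, and one scalar exponential-moment calculation. No matrix concentration inequality is used.

## 1. Introduction

### 1.1 The theorem

We write $P_J$ for the coordinate projection onto $J$, and put $x_J=P_Jx$ and $P_n=P_{\{1,\dots,n\}}$.

Let $U$ be an isometry of $\mathbb C^N$ or of $\ell^2(\mathbb N)$. Fix $0=N_0<\dots<N_r=N$ and $0=M_0<\dots<M_r=M$, with $M=N$ in the finite case. The row and column levels are
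$$R_k=\{N_{k-1}+1,\dots,N_k\},\qquad I_l=\{M_{l-1}+1,\dots,M_l\}.$$
The sample $\Omega$ is the union of independent, uniformly random subsets of the $R_k$, of sizes $m_k\ge1$. Put $n_k=|R_k|$ and $K=\max_k n_k/m_k$.

Fix sparsities $s_l\le |I_l|$ with $s=\sum_l s_l\ge3$, as in [1]. Let $\Sigma$ consist of the vectors supported in $\{1,\dots,M\}$ with at most $s_l$ nonzero entries in each $I_l$. Define
$$\sigma(x)=\min_{\eta\in\Sigma}\|x-\eta\|_1,\qquad S_k=\max\{\|P_{R_k}U\eta\|_2^2:\eta\in\Sigma,\ \|\eta\|_\infty\le1\}.$$
With $\mu(V)=\sup_{j,i}|V_{ji}|^2$, the local coherences are
$$\mu_{kl}=\sqrt{\mu(P_{R_k}UP_{I_l'})\,\mu(P_{R_k}U)}.$$
Here $I_l'=I_l$ for $l<r$, and $I_r'$ consists of all column indices greater than $M_{r-1}$. In infinite dimensions, $\mu_{kr}$ is therefore the quantity $\mu_{\mathbf N,\mathbf M}(k,\infty)$ of [1]. The appendix discusses this convention.

For a parameter $\mathcal L$, the hypotheses are as follows.

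* **(H0)** $\|(U^*P_NU-I)P_M\|_{\infty\to\infty}\le 1/8$.
* **(H1)** $m_k\ge \mathcal L\, n_k\sum_l\mu_{kl}s_l$ for every $k$.
* **(H2)** $m_k\ge\mathcal L\,\hat m_k$ for every $k$, where the numbers $\hat m_k>0$ satisfy
$$\sum_k\Big(\frac{n_k}{\hat m_k}-1\Big)\mu_{kl}\,\tilde s_k\le1$$
for every $l$ and all $\tilde s_k\in[0,S_k]$ with $\sum_k\tilde s_k\le s$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $x\in\ell^1$ and $0<\epsilon\le e^{-1}$. Assume (H0)–(H2) with*
$$\mathcal L\ge C\log(1/\epsilon)\log(Ks).$$
*Then, with probability exceeding $1-s\epsilon$, the following holds. Whenever $\|y-P_\Omega Ux\|_2\le\delta$, every minimizer $\xi$ of $\|\eta\|_1$ subject to $\|P_\Omega U\eta-y\|_2\le\delta$ satisfies*
$$\|\xi-x\|_2\le 8\,\sigma(x)+1020\sqrt{Ks}\,\delta. \tag{1}$$
*If $m_k=n_k$ for all $k$, this holds with probability one under (H0) alone.*

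This contains the main theorem of [1] in its finite form (Theorem 4.4) and its infinite form (Theorem 5.3):

* (H0) is automatic in the finite case. In the infinite case, the strong balancing property assumed in [1] bounds both $P_MU^*P_NUP_M-P_M$ and $P_M^\perp U^*P_NUP_M$ by at most $1/8$ in the $\infty\to\infty$ norm. This gives (H0).
* In place of $\log(Ks)$, the paper [1] has $\log N$ or $\log(K\tilde M\sqrt s)$, where $\tilde M\ge1$ is a truncation parameter. Both are at least $\frac12\log(Ks)$.
* The error bound in [1] is a constant times $\sigma(x)+\sqrt K\delta(1+L\sqrt s)$, where $L\ge1$ depends on $\epsilon$. It follows from (1).

Replacing the $1$ on the right of (H2) by another constant changes only $C$.

### 1.2 Previous proofs

The original proof [1, §§7.1–7.3] verifies a five-condition duality criterion. It uses Rudelson's lemma, Talagrand's inequality and three Bernstein-type propositions. It then runs a version of the golfing scheme of Gross [7] (see also Candès and Plan [8]) with unequal batches, rejection of bad batches, and a tail bound for dependent trials. The argument is carried out for Bernoulli sampling, and the transfer to samples of fixed size is referred to the literature.

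The simplest later argument I know is that of Boyer, Bigot and Weiss [2]. It uses an inexact dual certificate and a streamlined golfing scheme. It gives exact recovery of exactly sparse vectors from i.i.d. samples in finite dimensions, with logarithmic factor $\log(s)\log(N/\epsilon)$.

Chun and Adcock [3] allow noise and approximate sparsity, with the better factor $\log(N/\epsilon)+\log(s)\log(s/\epsilon)$. They also work with i.i.d. samples in finite dimensions, and they use the five-condition criterion and golfing. The monograph [4] gives a systematic account of the theory.

Other results have different hypotheses. The paper [5] assumes random signs. The uniform guarantees of [6] need additional logarithms and factors of $r$.

### 1.3 What is new

The contribution is the proof. It makes three simplifications.

1. **One estimate replaces the five conditions.** We bound a dual norm of each fixed bounded vector on the support. Applied to $\operatorname{sgn}x$, this controls the error off the support. Averaged over auxiliary random signs, it controls the error on the support. No estimate of a restricted Gram matrix or of column norms is needed.
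2. **A scalar recursion replaces the certificate construction.** The required independence comes from Jensen's inequality. There are no batches or intermediate failure events. Samples of fixed size are treated directly, even when a level contains only one sample.
3. **Finite and infinite dimensions have the same proof.** We sum variances instead of counting coordinates, so $\tilde M$ never appears.

Several ideas are borrowed. Repeated contraction of a residual is the idea behind golfing [7]. Conditions (3) below correspond to the coherence parameters of [1, 2]. Lemma 4 adapts the classical selector proof of decoupling [9, §6.1]. Subtracting $1$ from the exponential moment in Lemma 3 is familiar from intrinsic-dimension Bernstein inequalities [10]. Random test vectors are also used in [11], for recovery on random supports. No result from these works is assumed below, and constants have not been optimized.

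## 2. Sampling one row from each cell

We first prove a statement with no levels in it.

Let $A$ be a matrix with $N$ rows and finitely or countably many columns, with $\|A\|_{2\to2}\le1$. Let $\Delta$ be a set of $s\ge1$ column indices, and put
$$B=\{z:\operatorname{supp}z\subseteq\Delta,\ \|z\|_\infty\le1\}.$$
Partition the rows into a possibly empty set $\Omega_0$ and nonempty cells $C_1,\dots,C_m$ of size at most $Q$, where $m\ge0$ and $Q\ge1$. Let $\Omega$ consist of $\Omega_0$ and one uniformly random row from each cell, chosen independently. Put $c_j=|C_d|$ for $j\in C_d$, and $c_j=0$ for $j\in\Omega_0$.

**Theorem 2.** *Let $0<\epsilon<1$. Suppose that for every $z\in B$ and every column $i$,*
$$\|z-A^*Az\|_\infty\le\tfrac18, \tag{2}$$
$$\max_j c_j|A_{ji}(Az)_j|\le\Gamma,\qquad \sum_j c_j|A_{ji}(Az)_j|^2\le\Gamma, \tag{3}$$
*where $\Gamma\log(2s)\log(2Qs/\epsilon)\le10^{-9}$. Fix $x\in\ell^1$. With probability at least $1-\epsilon$, every $\xi$ with $\|\xi\|_1\le\|x\|_1$ satisfies*
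$$\|\xi-x\|_2\le8\|x_{\Delta^c}\|_1+360\sqrt{Qs}\,\|P_\Omega A(\xi-x)\|_2 .$$

For a nonnegative random variable $X$, write $\mathbb E_pX=(\mathbb EX^p)^{1/p}$. All random vectors below take finitely many values. Set
$$p=30\log(2Qs/\epsilon)\ge20,\qquad\lambda=90\sqrt{Qs}.$$

### 2.1 Reduction to one estimate

For a set $J$ of rows, define a norm on $\ell^1$ and its dual norm:
$$G_J(h)=\|h_\Delta\|_2+\|h_{\Delta^c}\|_1+\lambda\|P_JAh\|_2,\qquad F_J(v)=\sup_{G_J(h)\le1}|\langle v,h\rangle|.$$
We will prove that
$$\mathbb E_pF_\Omega(z)\le\tfrac14\qquad\text{for every }z\in B. \tag{4}$$

*Proof of Theorem 2, given (4).* Let $\zeta$ be a vector of independent uniform signs on $\Delta$, and put
$$W=F_\Omega(\operatorname{sgn}x_\Delta)+\big(\mathbb E_\zeta F_\Omega(\zeta)^2\big)^{1/2}.$$
By (4) and Jensen's inequality, $\mathbb E_pW\le1/2$. Hence $\mathbb P(W>3/4)\le(2/3)^p\le\epsilon$.

Let $h=\xi-x$. We have
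$$\|x\|_1\ge\|x+h\|_1\ge\|x_\Delta\|_1-|\langle\operatorname{sgn}x_\Delta,h\rangle|+\|h_{\Delta^c}\|_1-\|x_{\Delta^c}\|_1 .$$
This and the orthogonality of the signs give, respectively,
$$\|h_{\Delta^c}\|_1\le|\langle\operatorname{sgn}x_\Delta,h\rangle|+2\|x_{\Delta^c}\|_1,\qquad\|h_\Delta\|_2=\big(\mathbb E_\zeta|\langle\zeta,h\rangle|^2\big)^{1/2}.$$
Add these and use $|\langle v,h\rangle|\le F_\Omega(v)G_\Omega(h)$ to obtain
$$G_\Omega(h)\le W\,G_\Omega(h)+2\|x_{\Delta^c}\|_1+\lambda\|P_\Omega Ah\|_2 .$$
When $W\le3/4$, it follows that
$$\|h\|_2\le G_\Omega(h)\le8\|x_{\Delta^c}\|_1+4\lambda\|P_\Omega Ah\|_2.\qquad\square$$

### 2.2 Two lemmas

The first lemma is the only concentration estimate in the paper.

**Lemma 3.** *Let $p\ge20$ and $\beta=1/(300^2p)$. Let $Y_d$ be finitely many independent centered random vectors in $\ell^2$ such that*
$$\|Y_d\|_\infty\le\beta,\qquad\sup_i\sum_d\mathbb E|(Y_d)_i|^2\le\beta,\qquad\sum_d\mathbb E\|Y_d\|_2^2\le e^p .$$
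*Then $\mathbb E_p\|\sum_dY_d\|_\infty\le1/24$.*

*Proof.* Let $X$ range over the real and imaginary parts of the coordinates of $\sum_dY_d$. Put $v_X=\mathbb EX^2$, $R=\sup_X|X|$ and $u=300p$. Then
$$u\beta\le1,\qquad u^2v_X\le p,\qquad \sum_Xv_X\le e^p.$$
Since $e^b\le1+b+b^2$ for $|b|\le1$, independence gives $\mathbb Ee^{\pm uX}\le e^{u^2v_X}$. Therefore
$$\mathbb E(\cosh uR-1)\le\sum_X\big(e^{u^2v_X}-1\big)\le\sum_Xu^2v_Xe^p\le u^2e^{2p}.$$
Thus $\mathbb Ee^{uR}\le4u^2e^{2p}\le e^{3p}$, because $p\ge20$. The inequality $b^p\le(p/e)^pe^b$ for $b\ge0$ now gives $\mathbb E_pR\le e^2/300$. Finally, $\|\sum_dY_d\|_\infty\le\sqrt2R$ and $\sqrt2e^2/300<1/24$. $\square$

For $0\le t\le1$, obtain $\Omega_t$ from $\Omega$ by keeping $\Omega_0$ and keeping each other row independently with probability $t$. The sets $\Omega_t\cap C_d$ are independent, and $\Omega_1=\Omega$.

The second lemma makes a random vector independent of the norm that measures it, at the cost of thinning the sample slightly. It uses only that $F_J$ is a norm which decreases as $J$ grows.

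**Lemma 4.** *Let $0<t\le1/2$, $0<a<1$ and $t'=(1-a)t$. For each $d$, let $Z_d$ be a centered random vector in $\ell^2$ that is a function of $\Omega_t\cap C_d$. Let $\Omega'$ have the law of $\Omega_{t'}$, and let the $\kappa_d$ be Bernoulli variables of mean $a/(1-t')\le2a$. Take $\Omega_t,\Omega',\kappa_1,\dots,\kappa_m$ independent. Then*
$$\mathbb E_pF_{\Omega_t}\Big(\sum_dZ_d\Big)\le\mathbb E_pF_{\Omega'}\Big(\frac1a\sum_d\kappa_dZ_d\Big).$$

*Proof.* Take new independent Bernoulli variables $\eta_d$ of mean $a$. Form $J$ by deleting from $\Omega_t$ the cells $C_d$ with $\eta_d=1$. Then $J$ has the law of $\Omega_{t'}$. By Jensen's inequality in $\eta$, and then by $J\subseteq\Omega_t$,
$$\mathbb E_pF_{\Omega_t}\Big(\sum_dZ_d\Big)\le\mathbb E_pF_{\Omega_t}\Big(\frac1a\sum_d\eta_dZ_d\Big)\le\mathbb E_pF_J\Big(\frac1a\sum_d\eta_dZ_d\Big).$$

Condition on $J$. This conditions each cell separately, so the vectors $\eta_dZ_d$ remain independent. There are two cases.

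* If $J$ meets $C_d$, then $\eta_dZ_d=0$.
* The event that $J$ misses $C_d$ has probability $1-t'$ and contains $\{\eta_d=1\}$. Given this event, $\eta_d=1$ has probability $a/(1-t')$. Given $\eta_d=1$, the vector $Z_d$ has its original law. So the conditional law of $\eta_dZ_d$ is the unconditional law of $\kappa_dZ_d$.

For each cell of the first kind, add an independent copy of $\kappa_dZ_d$ to the sum. These copies are centered, so by Jensen's inequality the conditional $p$th moment of $F_J$ does not decrease. The completed sum has the law of $\sum_d\kappa_dZ_d$, whatever the value of $J$. Averaging over $J$ proves the claim. $\square$

### 2.3 The recursion: proof of (4)

Define
$$\gamma(t)=\sup_{z\in B}\mathbb E_pF_{\Omega_t}(z).$$
This function is nonincreasing, since the sets $\Omega_t$ can be coupled to increase with $t$. Also $\gamma(t)\le\sqrt s$, since $F_J(z)\le\|z\|_2$ for $z\in B$.

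For any $v$ we have $F_J(v)\le\|v\|_\infty+F_J(v_\Delta)$. Conditioning on $V$ therefore gives
$$\mathbb E_pF_{\Omega_t}(V)\le(1+\gamma(t))\,\mathbb E_p\|V\|_\infty\qquad\text{if $V$ is independent of }\Omega_t. \tag{5}$$

Put $T=\lceil\log_6(100\sqrt s)\rceil$ and $a=1/(2T)$. Since $T\le6\log(2s)$, the hypothesis on $\Gamma$ and the choice of $p$ give
$$16T\Gamma\le\frac1{300^2p},\qquad16TQs\le e^p. \tag{6}$$
We claim that
$$\gamma(t)\le\frac15+\frac16\,\gamma\big((1-a)t\big)\qquad\text{for }\tfrac14\le t\le\tfrac12. \tag{7}$$

Fix such a $t$ and a vector $z\in B$. Put $f=Az$, and estimate $f$ from the rows in $\Omega_t$ by
$$w=f_{\Omega_0}+\sum_dw_d,\qquad w_d=\frac{|C_d|}{t}f_{\Omega_t\cap C_d}.$$
Then $\mathbb Ew=f$. With $Z_d=A^*(\mathbb Ew_d-w_d)$, we have
$$z=(z-A^*Az)+A^*w+\sum_dZ_d. \tag{8}$$

A row $j\in C_d$ lies in $\Omega_t$ with probability $t/c_j$, and each $w_d$ has at most one nonzero entry. So (3), $t\ge1/4$ and $\|A\|_{2\to2}\le1$ give
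$$\|Z_d\|_\infty\le8\Gamma,\qquad\sum_d\mathbb E|(Z_d)_i|^2\le\frac1t\sum_jc_j|A_{ji}f_j|^2\le4\Gamma,$$
$$\sum_d\mathbb E\|Z_d\|_2^2\le\frac1t\sum_jc_j|f_j|^2\le4Qs.$$
Replacing $Z_d$ by $\kappa_dZ_d/a$, as in Lemma 4, multiplies these three bounds by at most $2T$, $4T$ and $4T$. By (6), Lemma 3 applies to both families:
$$\mathbb E_p\Big\|\sum_dZ_d\Big\|_\infty\le\frac1{24},\qquad\mathbb E_p\Big\|\frac1a\sum_d\kappa_dZ_d\Big\|_\infty\le\frac1{24}. \tag{9}$$

We now bound $\mathbb E_pF_{\Omega_t}$ on the three terms of (8).

*First term.* This term is deterministic. By (2) and (5), it contributes at most $\frac18(1+\gamma(t))$.

*Second term.* Since $w$ is supported on $\Omega_t$, we have $F_{\Omega_t}(A^*w)\le\|w\|_2/\lambda$. Each entry of $w$ is the corresponding entry of $f$ times a number in $[0,4Q]$. Hence
$$\|w\|_2^2\le4Q\langle w,f\rangle=4Q\langle A^*w,z\rangle\le4Qs\,\|A^*w\|_\infty .$$
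By (2), (8) and (9), $\mathbb E_p\|A^*w\|_\infty\le1+\frac18+\frac1{24}$. Thus $\mathbb E_p\|w\|_2\le3\sqrt{Qs}$, and this term contributes at most $\frac1{30}$.

*Third term.* By Lemma 4, (5) and (9), this term contributes at most $\frac1{24}\big(1+\gamma((1-a)t)\big)$.

Adding the three bounds and using $\gamma(t)\le\gamma((1-a)t)$ proves (7).

Apply (7) at $t=\frac12(1-a)^n$ for $n=0,\dots,T-1$. These points lie in $[\frac14,\frac12]$, because $(1-a)^T\ge1-aT=\frac12$. We obtain
$$\gamma(1)\le\gamma(\tfrac12)\le\frac15\sum_{n\ge0}6^{-n}+6^{-T}\sqrt s\le\frac6{25}+\frac1{100}=\frac14 .$$
This is (4), and Theorem 2 is proved. $\square$

## 3. Proof of Theorem 1

Let $A$ consist of the first $N$ rows of $U$. Let $\Delta$ consist of the positions of $s_l$ entries of $x$ of largest modulus in each $I_l$. Then $B\subseteq\Sigma$ and $\|x_{\Delta^c}\|_1=\sigma(x)$, and (H0) gives (2).

**The cells.** Put the fully sampled levels into $\Omega_0$. Order each remaining level $R_k$ uniformly at random, independently of the others. Cut it into $m_k$ cells of prescribed sizes, each $\lfloor n_k/m_k\rfloor$ or $\lceil n_k/m_k\rceil$. Choose one uniform row from each cell.

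The chosen set has $m_k$ elements, and its law is invariant under permutations of $R_k$. It is therefore a uniform $m_k$-subset, so this procedure generates $\Omega$ exactly. Condition on the cells. We are then in the setting of Theorem 2, with $Q=2K$ and $c_j\le2n_k/m_k$ for $j\in R_k$.

**The bounds (3).** Let $z\in B$. For $j\in R_k$ and any column $i$, the definition of $\mu_{kl}$ and (H1) give
$$c_j|A_{ji}(Az)_j|\le\frac{2n_k}{m_k}\sum_l\mu_{kl}s_l\le\frac2{\mathcal L}.$$

Next put $\tilde s_k=\|P_{R_k}Uz\|_2^2$. Then $\tilde s_k\le S_k$ and $\sum_k\tilde s_k\le s$. Since $n_k/\hat m_k\ge\mathcal L\ge2$, we have
$$\frac{n_k}{m_k}\le\frac{n_k}{\mathcal L\hat m_k}\le\frac2{\mathcal L}\Big(\frac{n_k}{\hat m_k}-1\Big).$$
For $i\in I_l'$ and $j\in R_k$ we have $|A_{ji}|^2\le\mu_{kl}$. So (H2) gives
$$\sum_jc_j|A_{ji}(Az)_j|^2\le\sum_k\frac{2n_k}{m_k}\mu_{kl}\tilde s_k\le\frac4{\mathcal L}.$$
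Thus (3) holds with $\Gamma=4/\mathcal L$.

**Conclusion.** If $s\epsilon>1$, the probability bound is vacuous. Otherwise $3\le s\le1/\epsilon$, and
$$\log(2s)\log(4Ks/\epsilon)=\log(2s)\log(4Ks)+\log(2s)\log(1/\epsilon)\le8\log(1/\epsilon)\log(Ks).$$
Theorem 2 therefore applies with $C=32\cdot10^9$, for every choice of cells.

Since $x$ is feasible, any minimizer satisfies $\|\xi\|_1\le\|x\|_1$ and $\|P_\Omega A(\xi-x)\|_2\le2\delta$. As $720\sqrt2<1020$, the bound (1) holds with probability at least $1-\epsilon>1-s\epsilon$.

If all levels are fully sampled, there are no cells, and Theorem 2 applies with $\Gamma=0$. Its conclusion is then a nonrandom statement of positive probability, so it holds surely. $\square$

**Remark (the two-level theorems).** Theorems 4.1 and 5.2 of [1] follow in the same way. There $r=2$, $m_1=N_1$, $s_1=M_1$, and $x$ is supported in $\{1,\dots,M\}$. With $\nu=\mu(P_{N_1}^\perp U)$, the assumptions are weak balancing and
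$$\theta:=\sqrt{M_1}\,\|P_{N_1}^\perp UP_{M_1}\|_{2\to2}\le\min\{\tfrac25,s_2\sqrt\nu\},\qquad m_2\ge\mathcal L\,n_2\nu s_2.$$
Take $A=P_NUP_M$, for which weak balancing gives (2). For $z\in B$,
$$\|P_{N_1}^\perp Uz\|_\infty\le\theta+s_2\sqrt\nu\le2s_2\sqrt\nu,\qquad\|P_{N_1}^\perp Uz\|_2^2\le(\theta+\sqrt{s_2})^2\le2s_2.$$
So (3) again holds with $\Gamma=4/\mathcal L$.

The Fourier–wavelet application in [1, §6] is deduced there from Theorem 5.3 by deterministic wavelet estimates, which we do not revisit.

## Appendix. The last column level in infinite dimensions

This appendix concerns only the reading of the hypotheses and is not used in the proof.

In [1, Theorem 5.3], the instruction to replace $\mu_{\mathbf N,\mathbf M}(k,r)$ by $\mu_{\mathbf N,\mathbf M}(k,\infty)$ is printed between the two sampling conditions. We have applied it to both, as the proof in [1] does in the last step of §7.3. The following example shows that the statement would be false if it were applied only to (H1).

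Let $g$ be large, $\omega=e^{2\pi\mathrm i/g}$ and $r=g$. Index the first $N=g^3$ rows by $(k,b,c)\in\mathbb Z_g^3$, where $k$ is the level. Take the following orthonormal columns, in order:

1. For each level $l$, the $g$ vectors $g^{-1}\omega^{\alpha b}\mathbf 1_{\{k=l\}}$, with $\alpha\in\mathbb Z_g$.
2. The $g^2-g$ vectors $g^{-1}\omega^{\alpha k+\beta c}\mathbf 1_{\{b=0\}}$, with $\alpha,\beta\in\mathbb Z_g$ and $\beta\ne0$.
3. The vectors $e_{N+1},e_{N+2},\dots$.

Put $s_l=g$ and $M=s=g^2$. Both balancing norms vanish, $S_k=g$, and the truncation parameter of [1] satisfies $\tilde M\le2g^2$. The unreplaced coherences are $g^{-2}\mathbf 1_{\{k=l\}}$, while $\mu_{\mathbf N,\mathbf M}(k,\infty)=g^{-2}$.

Take $\epsilon=g^{-3}$, $\hat m_k=g$ and $m_k=\lceil g^{3/2}\rceil$. The required logarithmic factor is $O(\log^2g)$. So (H1) and the unreplaced form of (H2) hold for large $g$.

Let $x$ be the indicator of the first $M$ coordinates. Then $\sigma(x)=0$ and $Ux=\mathbf 1_{\{b=0\}}$. In each level, the number of sampled rows with $b=0$ is hypergeometric, with mean and variance $O(\sqrt g)$. By Chebyshev's inequality and a union bound, all these numbers are at most $g/4$ with probability tending to one.

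On that event, let $f$ equal $1$ on the sampled rows with $b=0$. In each level, let it equal $-1$ on equally many unsampled rows with $b=0$, and let it vanish elsewhere. Then $f=U\eta$ with $\eta$ supported on the second group of columns, and
$$P_\Omega U\eta=P_\Omega Ux,\qquad\|\eta\|_1\le g\|f\|_2\le g^2/\sqrt2<\|x\|_1 .$$
Noiseless recovery thus fails with probability tending to one, although $s\epsilon=1/g$.
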